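\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,lmodern}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\fl}{{\overline{\mathbb F}_\ell}}
\newcommand{\ql}{{\overline{\mathbb Q}_\ell}}
\newcommand{\zl}{{\overline{\mathbb Z}_\ell}}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\bA}{\mathbb A}
\newcommand{\bO}{\mathbb O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
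\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fc}{\mathfrak c}
\newcommand{\oX}{\overline X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\wh}{\mathrm{wh}}
\newcommand{\ob}{\mathrm{ob}}
\newcommand{\Ob}{\mathrm{Ob}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Lifting cusp forms over function fields at banal primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective curve over $\Fq$ and $\ell$ a banal prime, that is, one which does not divide $\lvert\GL_n(\Fq)\rvert$. We decide whether every unramified cusp form on $\PGL_n$ with values in $\fl$ is the reduction of an unramified cusp form with values in $\zl$. For $n=2$ this is true for every curve. For every $n\ge3$, every $q$ and every banal $\ell$ it is false for a suitable curve, and the dimension of the space of cusp forms can jump by an arbitrarily large amount in characteristic $\ell$. The obstruction comes from the Amitsur--Levitzki identity.
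\end{abstract}

\section{Introduction}

Let $X$ be a smooth, projective, geometrically connected curve over a finite field $\Fq$ of characteristic $p$, with function field $F$, ad\`eles $\bA$ and integral ad\`eles $\bO$. An unramified automorphic form on $G=\PGL_n$ is a function on $G(F)\backslash G(\bA)/G(\bO)$, and its constant terms are averages over finite $p$-groups. We therefore have a space $\cS_n(X,R)$ of cusp forms with values in any $\ZZ[\frac1p]$-module $R$. For a prime $\ell\ne p$ this leaves two candidates for the space of cusp forms modulo $\ell$, namely the two sides of the inclusion
\begin{equation}\label{E:red}
\cS_n(X,\zl)\otimes_\zl\fl\subseteq\cS_n(X,\fl).
\end{equation}
Results in characteristic zero apply directly to the left-hand side, \emph{cf.}\ the mod $\ell$ parametrization of V.~Lafforgue \cite[\S13]{Laf18}. Cuspidality in the sense of the right-hand side is what constructions in characteristic $\ell$ provide, as in the work of de Jong \cite{dJ01} and Gaitsgory \cite{Gai07}. We ask whether the two sides agree, \emph{i.e.}\ whether every cusp form modulo $\ell$ \emph{lifts}.

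By Harder's finiteness theorem \cite{Har74} they agree for all but finitely many $\ell$ once $X$ is fixed; see \cite{Xue} for the corresponding finiteness in the cohomology of shtukas. Exceptional primes are familiar in the related setting of harmonic cochains for $\GL_2$, where they divide the order of a finite stabilizer \cite{GR96,PW15}. Locally there is no obstruction: irreducible cuspidal $\fl$-representations of $\GL_n$ over a local field always lift \cite{Vig96}, and for other reductive groups they do so at banal primes \cite[Proposition 4.15]{DHKM}. This suggests that the finite stabilizers are the only source of trouble, and they are harmless under the following condition.

\begin{definition}
We call $\ell$ \emph{banal} for $(n,q)$ if $\ell\nmid\lvert\GL_n(\Fq)\rvert$.
\end{definition}

We know of no earlier result which decides whether \eqref{E:red} is an equality at all banal primes when $n\geq 3$. To measure the defect, we use the finitely generated $\ZZ[\frac1p]$-module $Q_n(X)$ with $\cS_n(X,R)=\Hom(Q_n(X),R)$, see Section~\ref{S:cusp}. Equality holds if and only if $Q_n(X)$ has no $\ell$-torsion. Our main result says that the expectation above fails as soon as $n\ge3$.

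\begin{itheorem}\label{T:main}
Let $n\ge3$, let $q$ be any prime power, and let $\Gamma$ be a finite abelian group of order prime to $\lvert\GL_n(\Fq)\rvert$. Then $\Gamma$ embeds in $Q_n(X)$ for some curve $X$ over $\Fq$. In particular, for each banal $\ell$ there are cusp forms modulo $\ell$ which do not lift, and
\[\dim_\fl\cS_n(X,\fl)-\dim_\CC\cS_n(X,\CC)\]
is unbounded as $X$ runs through the curves over $\Fq$.
\end{itheorem}

The bound on $n$ is sharp.

\begin{itheorem}\label{T:two}
If $\ell$ is banal for $(2,q)$, then every element of $\cS_2(X,\fl)$ lifts, for every curve $X$ over $\Fq$.
\end{itheorem}

The proof of Theorem~\ref{T:main} has three ingredients. Put $m=n-1$.

\textbf{Eisenstein series}

A form whose constant terms are divisible by $\ell$ becomes cuspidal modulo $\ell$. This is the classical source of Eisenstein congruences, as in \cite{Rib76}. We use it for a Hecke operator $T$ which has denominators, but which becomes integral on every proper Levi subgroup. Applied to a Poincar\'e series, such an operator yields a cusp form with values in $\ql/\zl$. If this form lifts, then $T$ agrees with an integral Hecke operator on the Eisenstein series induced from $\GL_m\times\GL_1$, up to the two $L$-values which occur in the intertwining operator. See Proposition~\ref{P:obstruction}.

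\textbf{Trace identities}

By \cite{Laf02}, Hecke operators can be viewed as invariant functions of local systems. To find $T$, we need an invariant of $m\times m$ matrices which vanishes on reducible tuples and does not come from an invariant of $n\times n$ matrices. The standard polynomial of degree $2m-1$ provides one. The first property is the theorem of Amitsur and Levitzki \cite{AL50}. The second follows from the classical description of the alternating invariants of matrices, \emph{cf.}\ \cite{Kos58,Pro76}. We express it as an explicit congruence in Lemma~\ref{L:difference}.

\textbf{Local systems}

It remains to find a curve whose local systems realize the matrices in this congruence, and on which the $L$-values above are highly divisible by $\ell$. Here we combine the flatness of deformation rings \cite{dJ01,BK06} with Poonen's Bertini theorem \cite{Poo04}. See Proposition~\ref{P:realize}.

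As an application we obtain integral Hecke operators which annihilate all cusp forms in characteristic zero but not all cusp forms modulo $\ell$, see Corollary~\ref{C:hecke}. The last section contains the proof of Theorem~\ref{T:two} and depends only on Section~\ref{S:prelim}.

\section{Preliminaries}\label{S:prelim}

All curves and varieties are smooth, projective and geometrically connected over $\Fq$, and a bar denotes base change to $\overline{\mathbb F}_q$. We fix $n\ge2$ and a prime $\ell$ which is banal for $(n,q)$. Since $\ell$ divides $q^{\ell-1}-1$, we have $\ell>n+1$. We also fix an isomorphism $\ql\cong\CC$, and with it $q^{1/2}\in\zl^\times$. Continuous $\ql$-representations are always defined over a finite extension of $\mathbb Q_\ell$.

\subsection{Cusp forms}\label{S:cusp}

Let $\cB=G(F)\backslash G(\bA)/G(\bO)$. For a function $\varphi$ on $\cB$ and a standard parabolic subgroup $P$ with unipotent radical $U$ put
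\[\varphi_P(g)=\int_{U(F)\backslash U(\bA)}\varphi(ug)\,du,\]
where the measure has total mass $1$. We call $\varphi$ a cusp form if $\varphi_P=0$ for all maximal $P$.

Let $\cM$ be the free $\ZZ[\frac1p]$-module on $\cB$. We view its elements as linear forms on functions. Let $\cE\subseteq\cM$ be spanned by the forms $\varphi\mapsto\varphi_P(g)$ with $P$ maximal, and set $Q_n(X)\coloneqq\cM/\cE$. Then $\cS_n(X,R)=\Hom(Q_n(X),R)$. By \cite[\S1.2]{Har74}, evaluation at a sufficiently unstable bundle is itself a constant term, so all but finitely many points of $\cB$ lie in $\cE$. Thus cusp forms have finite support, $Q_n(X)$ is finitely generated, and
\begin{equation}\label{E:jump}
\dim_\fl\cS_n(X,\fl)-\dim_\CC\cS_n(X,\CC)=\dim_{\mathbb F_\ell}Q_n(X)[\ell].
\end{equation}
This number is also the codimension of the inclusion \eqref{E:red}.

For $x\in\cB$ represented by $g$, let $\Aut(x)$ be the finite group $G(F)\cap gG(\bO)g^{-1}$. If one of $h,\varphi$ has finite support, put
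\[\langle h,\varphi\rangle\coloneqq\int_{G(F)\backslash G(\bA)}h\varphi=\sum_{x\in\cB}\frac{h(x)\varphi(x)}{\lvert\Aut(x)\rvert}.\]

\begin{lemma}\label{L:aut}
The groups $\Aut(x)$ have order prime to $\ell$. Hence $h\mapsto\langle h,-\rangle$ identifies the finitely supported $\zl$-valued functions with $\cM\otimes\zl$.
\end{lemma}
\begin{proof}
There are places of every large degree, so there is one whose residue field $k_v$ has cardinality congruent to $q$ modulo $\ell$. The group $\Aut(x)$ maps to $\PGL_n(k_v)$, which has order prime to $\ell$, and the kernel is a $p$-group.
\end{proof}

\subsection{Hecke operators}

Let $W\subseteq\pi_1(X)$ be the Weil group, so that $\pi_1(\oX)$ is the kernel of $\deg\colon W\to\ZZ$. A \emph{parameter} of rank $d$ is a continuous semisimple representation of $W$ on $\ql^d$. By L.~Lafforgue \cite[Th\'eor\`emes VI.9, VII.6]{Laf02}, the irreducible parameters of rank $d$ correspond bijectively to the unramified cuspidal representations of $\GL_d(\bA)$, and those with determinant of finite order are pure of weight $0$. Up to twists by the characters $z^{\deg}$ there are finitely many of them, and each has a twist which extends to $\pi_1(X)$.

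Let $\cH_d$ be the spherical Hecke algebra of $\GL_d(\bA)$ over $\zl$. By the Satake isomorphism, an element $T\in\cH_d$ is a polynomial over $\zl$ in the coefficients of the characteristic polynomials of $\Fr_v^{\pm1}$, for finitely many places $v$. It has a value $T(\sigma)$ at each $d$-dimensional representation $\sigma$ of $W$. The algebra $\cH_n$ acts on functions on $\cB$. The adjoint $T^*$ of $T$ for $\langle-,-\rangle$ satisfies $T^*(\sigma)=T(\sigma^\vee)$.

\begin{lemma}\label{L:spectral}
Let $M=\GL_d\times\GL_{d'}$ and $T\in(\cH_d\otimes\cH_{d'})[\frac1\ell]$. If $T$ vanishes at all pairs of parameters, then it annihilates every $\ql$-valued function on $M(F)\backslash M(\bA)/M(\bO)$.
\end{lemma}
\begin{proof}
The pseudo-Eisenstein series attached to cuspidal data span a dense subspace of $L^2(M(F)\backslash M(\bA))$, see \cite[II.1.12]{MW95}. On the spherical sections from which they are built, $T$ acts through its values at pairs of parameters. As $T$ is bounded, it annihilates all square-integrable spherical functions, in particular those of finite support. Finally, each value of $T\varphi$ involves only finitely many values of $\varphi$.
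\end{proof}

\begin{lemma}\label{L:traces}
For $w\in W$ there is $T\in\cH_d$ with $T(\sigma)=\tr\sigma(w)$ for all parameters $\sigma$ of rank $d$.
\end{lemma}
\begin{proof}
Choose finitely many representations of $\pi_1(X)$ whose twists exhaust the irreducible parameters of rank at most $d$. Let $\tau$ be their sum, realized over the ring of integers $\cO$ of a finite extension of $\mathbb Q_\ell$. The $\cO$-span $\mathfrak A$ of $\tau(\pi_1(\oX))$ is a finite $\cO$-algebra. Choose an open normal subgroup $U\subseteq\pi_1(X)$ with $\tau(U\cap\pi_1(\oX))\subseteq1+\ell\mathfrak A$.

Assume first that $\deg w$ is large. By the Chebotarev theorem for curves, each coset $\gamma wU$ with $\gamma\in\pi_1(\oX)$ contains a Frobenius element $\Fr$ at a place of degree exactly $\deg w$. Then $\tau(\Fr\,w^{-1})\equiv\tau(\gamma)$ modulo $\ell\mathfrak A$. By Nakayama's lemma these elements span $\mathfrak A$, so that $\tau(w)=\sum_ic_i\tau(\Fr_i)$ with $c_i\in\cO$. All terms have the same degree, so this relation persists under twisting and holds in every $\sigma$. Now take traces.

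In general, let $\Fr$ be a Frobenius element of large degree. By Cayley--Hamilton there are $T_j\in\cH_d$ with $1=\sum_{j=1}^dT_j(\sigma)\sigma(\Fr)^j$. Hence $\tr\sigma(w)=\sum_jT_j(\sigma)\tr\sigma(w\,\Fr^j)$, and the first case applies to each term.
\end{proof}

\subsection{Whittaker coefficients}

Fix a non-trivial character $\psi\colon F\backslash\bA\to\zl^\times$, and let $W_\varphi(g)$ denote the $\psi$-Whittaker coefficient of $\varphi$. Let $t_0$ be a diagonal element which conjugates the generic character to one of conductor zero at every place, and put $\wh(\varphi)\coloneqq W_\varphi(t_0)$. Then $\wh\in\cM\otimes\zl$. We let $\Phi$ be the finitely supported $\zl$-valued function with $\langle\Phi,-\rangle=\wh$.

We use Shintani's formula \cite{Shi76} in the form of \cite[\S5]{FGKV98}: for every $g$ there is $T_g\in\cH_n$ such that $W_\varphi(g)=\wh(T_g\varphi)$ for all $\varphi$.

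\begin{lemma}\label{L:fourier}
Every element of $\cM\otimes\zl$ has the form $\wh\circ T+\mu$ with $T\in\cH_n$ and $\mu\in\cE\otimes\zl$.
\end{lemma}
\begin{proof}
Let $R$ be the quotient of $\cM\otimes\zl$ by the submodule of these elements. The tautological function $\varphi\colon\cB\to R$ is a cusp form with $W_\varphi=0$. The Fourier expansion of Piatetski-Shapiro and Shalika \cite{Sha74} recovers a cusp form from $W_\varphi$, one column at a time. Each step is Fourier inversion on a finite quotient of some $F^j\backslash\bA^j$, which is a $p$-group, so the expansion is valid with values in any $\zl$-module. Hence $\varphi=0$ and $R=0$.
\end{proof}

\section{Eisenstein series}

Until the end of Section~\ref{S:main} we assume $n\ge3$ and put $m=n-1$. For $g\in\GL_m$ we write $g^+\coloneqq\diag(g,\det g^{-1})\in\SL_n$, and we use the same notation for representations.

We call a continuous homomorphism $\rho\colon\pi_1(X)\to\GL_m(\zl)$ \emph{admissible} if $\det\rho$ has finite order and $\pi_1(\oX)$ acts irreducibly on $\ql^m$. In this case put $V=\rho\otimes\det\rho$. As $m\ge2$, the cohomology of $V$ on $\oX$ is concentrated in degree $1$, so that
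\[L(s,V)=\det\bigl(1-q^{-s}\Fr\mid H^1(\oX,V)\bigr).\]
The eigenvalues of $\Fr$ are $\ell$-adic units. We define the ideal
\[\fc(\rho)\coloneqq L(0,V)\,\zl+L(0,V^\vee)\,\zl.\]

\begin{prop}\label{P:eis}
For admissible $\rho$ there is a function $E_\rho\colon\cB\to\ql$ with the following properties.
\begin{enumerate}
\item $\wh(E_\rho)=1$, and $TE_\rho=T(\rho^+)E_\rho$ for all $T\in\cH_n$.
\item $\langle\varphi,E_\rho\rangle=0$ for all $\varphi\in\cS_n(X,\ql)$.
\item $\mu(E_\rho)\in\fc(\rho)$ for all $\mu\in\cE\otimes\zl$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\phi$ be the unramified cusp form on $\GL_m$ with parameter $\rho$, normalized by $\wh(\phi)=1$. By Shintani's formula and the Fourier expansion it takes values in $\zl$. Let $P$ and $P'$ be the standard parabolic subgroups of types $(m,1)$ and $(1,m)$. They are distinct because $m\ge2$. The cusp forms $\phi\otimes\det\rho^{-1}$ and $\det\rho^{-1}\otimes\phi$ on their Levi factors extend to spherical sections $\tilde\phi$ and $\tilde\phi'$ of the normalized induced representations. Both sections take values in $\zl$.

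Let $E$ be the Eisenstein series attached to $\tilde\phi$. The inducing datum is unitary, so $E$ is defined by analytic continuation \cite[IV.1.11]{MW95}. It is a Hecke eigenfunction with parameter $\rho^+$, it is orthogonal to cusp forms, and its constant terms along maximal parabolic subgroups other than $P$ and $P'$ vanish \cite[II.1.7]{MW95}. The formulas of Gindikin--Karpelevich and Casselman--Shalika \cite{CS80} give
\[E_P=\tilde\phi,\qquad E_{P'}=u_1\frac{L(0,V)}{L(1,V)}\,\tilde\phi',\qquad\wh(E)=\frac{u_2}{L(1,V)}.\]
See \cite[Chapters 6, 7]{Sha10} for these computations, which are the same over any global field. The factors $u_1,u_2$ come from the measures and from $t_0$. They are products of powers of $q^{1/2}$ and roots of unity, hence units.

By purity \cite{Del80} we have $L(1,V)\ne0$, and by Poincar\'e duality $L(1,V)$ is a unit multiple of $L(0,V^\vee)$. So $E_\rho\coloneqq u_2^{-1}L(1,V)E$ has the required properties.
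\end{proof}

The next lemma allows us to make $\fc(\rho)$ as small as we like.

\begin{lemma}\label{L:divisible}
Let $\cO$ be the ring of integers of a finite extension of $\mathbb Q_\ell$, with uniformizer $\varpi$. Let $\rho\colon\pi_1(X)\to\GL_m(\cO)$ be admissible and trivial modulo $\varpi$. If $\pi_1(X)$ has a quotient $(\ZZ/\ell)^s$ with $s\ge3$, then $\fc(\rho)\subseteq\varpi^{m(s-3)}\zl$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the lattice $\cO^m$ in $V$ or in $V^\vee$, and put $H^i=H^i(\oX,\Lambda)$. The sheaf $\Lambda/\varpi$ is constant of rank $m$. So its cohomology has dimension $m$ in degrees $0$ and $2$, and $\Fr$ fixes a subspace of $H^1(\oX,\Lambda/\varpi)$ of dimension at least $m(s-1)$.

Consider the long exact sequence of multiplication by $\varpi$. It shows that $H^1/\varpi$ is a subspace of $H^1(\oX,\Lambda/\varpi)$ of codimension $\dim H^2[\varpi]\le\dim H^2/\varpi=m$. It also shows that $\dim H^1[\varpi]\le m$, so the torsion of $H^1$ has at most $m$ generators. If $H$ denotes $H^1$ modulo torsion, then $\Fr$ fixes a subspace of $H/\varpi$ of dimension at least $m(s-3)$. Hence $\varpi^{m(s-3)}$ divides $\det(1-\Fr\mid H)$.
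\end{proof}

\subsection{The obstruction to lifting}

Write the $\ell$-primary torsion of $Q_n(X)$ as $\bigoplus_i\ZZ/\ell^{b_i}$. Then
\begin{equation}\label{E:Ob}
\Ob(X)\coloneqq\mathrm{coker}\bigl(\cS_n(X,\ql)\to\cS_n(X,\ql/\zl)\bigr)\cong\bigoplus_i\zl/\ell^{b_i}.
\end{equation}
We say that $T\in\cH_n[\frac1\ell]$ is \emph{integral at the boundary} if for each decomposition $n=d+d'$ with $d,d'\ge1$ there is $T'\in\cH_d\otimes\cH_{d'}$ such that
\[T(\sigma\oplus\sigma')=T'(\sigma,\sigma')\]
for all parameters $\sigma,\sigma'$ of ranks $d,d'$. These operators form a $\zl$-module which is stable under $T\mapsto T^*$.

\begin{lemma}\label{L:boundary}
If $T$ is integral at the boundary, then $T^*\Phi$ is a cusp form modulo $\zl$.
\end{lemma}
\begin{proof}
Let $P$ be a maximal parabolic subgroup, with Levi factor $M=\GL_d\times\GL_{d'}$ in $\GL_n$. The restriction of $\delta_P^{-1/2}(T^*\Phi)_P$ to $M(\bA)$ is obtained from that of $\delta_P^{-1/2}\Phi_P$ by applying the Satake transform of $T^*$. The value of this transform at $(\sigma,\sigma')$ is $T^*(\sigma\oplus\sigma')$. By Lemma~\ref{L:spectral} it acts as an element of $\cH_d\otimes\cH_{d'}$, so it preserves $\zl$-valued functions. By the Iwasawa decomposition, $(T^*\Phi)_P$ takes values in $\zl$.
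\end{proof}

We denote the class of this cusp form by $\ob(T)\in\Ob(X)$. The map $\ob$ is $\zl$-linear.

\begin{prop}\label{P:obstruction}
Let $T$ be integral at the boundary with $\ob(T)=0$. Then there is $T_0\in\cH_n$ such that
\[T(\rho^+)-T_0(\rho^+)\in\fc(\rho)\]
for all admissible $\rho$.
\end{prop}
\begin{proof}
By assumption $T^*\Phi=\varphi+h$, where $\varphi\in\cS_n(X,\ql)$ and $h$ takes values in $\zl$. The function $h$ has finite support. By Lemmas~\ref{L:aut} and \ref{L:fourier} we can write $\langle h,-\rangle=\wh\circ T_0+\mu$ with $T_0\in\cH_n$ and $\mu\in\cE\otimes\zl$. Now Proposition~\ref{P:eis} gives
\[T(\rho^+)=\langle T^*\Phi,E_\rho\rangle=\langle h,E_\rho\rangle=T_0(\rho^+)+\mu(E_\rho),\]
and $\mu(E_\rho)\in\fc(\rho)$.
\end{proof}

\section{Trace identities}

For square matrices $A_1,\ldots,A_k$ put
\[s_k(A_1,\ldots,A_k)=\sum_{\tau\in\mathfrak S_k}\sgn(\tau)A_{\tau(1)}\cdots A_{\tau(k)},\qquad e_k=\tr s_k.\]
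The theorem of Amitsur and Levitzki \cite{AL50} states that $s_k$ vanishes identically on $d\times d$ matrices if and only if $k\ge2d$. Since the trace is cyclic,
\begin{equation}\label{E:cyclic}
e_k(A_1,\ldots,A_k)=\begin{cases}0&k\text{ even},\\ k\tr\bigl(A_1s_{k-1}(A_2,\ldots,A_k)\bigr)&k\text{ odd}.\end{cases}
\end{equation}
We set $r=2m$ and define a polynomial function of $r$ matrices of size $m$ by
\[f(h_1,\ldots,h_r)\coloneqq(\det h_1-1)\,e_{r-1}(h_2-1,\ldots,h_r-1).\]
For $\gamma=(\gamma_1,\ldots,\gamma_r)\in\pi_1(\oX)^r$ and an $m$-dimensional representation $\rho$ we write $f_\gamma(\rho)=f(\rho(\gamma_1),\ldots,\rho(\gamma_r))$.

\begin{lemma}\label{L:operator}
There is $T_\gamma\in\cH_n[\frac1\ell]$, integral at the boundary, such that $T_\gamma(\rho\oplus\chi)=f_\gamma(\rho)$ for all parameters $\rho$ of rank $m$ and $\chi$ of rank $1$.
\end{lemma}
\begin{proof}
Let $\sigma$ be a parameter of rank $n$. Its restriction to $\pi_1(\oX)$ is semisimple, and since $2m>n$ it has at most one irreducible summand $\tau$ of dimension $m$. Assign to $\sigma$ the value $f_\gamma(\tau)$ if there is such a summand, and the value $0$ otherwise. Only finitely many restrictions occur up to isomorphism, and traces separate them. So the function just defined is a polynomial over $\ql$ in traces. By Lemma~\ref{L:traces} it is given by some $T_\gamma\in\cH_n[\frac1\ell]$.

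If $\rho$ is reducible on $\pi_1(\oX)$, then $f_\gamma(\rho)=0$, because $s_{2m-1}$ vanishes on matrices of size less than $m$. Hence $T_\gamma(\rho\oplus\chi)=f_\gamma(\rho)$ in all cases. As $\ell>m$, Newton's identities show that $f_\gamma$ is a polynomial over $\zl$ in traces. By Lemma~\ref{L:traces} it is given by an element of $\cH_m$. This settles the decompositions $n=m+1=1+m$. For every other decomposition both ranks are less than $m$, so $T_\gamma(\sigma\oplus\sigma')=0$.
\end{proof}

We now construct a finite difference operator which distinguishes $f$ from all invariants of $n\times n$ matrices. Since $s_{2m-2}$ is not an identity for $m\times m$ matrices, $e_{r-1}$ does not vanish on them by \eqref{E:cyclic}. It does vanish when one argument is scalar, again by \eqref{E:cyclic}. We can therefore fix integer $m\times m$ matrices $B_2,\ldots,B_r$ of trace zero such that
\[\kappa\coloneqq m\,(r-1)!\,e_{r-1}(B_2,\ldots,B_r)\neq0.\]
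Let $\epsilon=\ell^N$ with $N\ge1$, and put
\[g_1=(1+\epsilon)1_m,\qquad g_i=\exp(\epsilon B_i)\in\SL_m(\ZZ_\ell)\quad(2\le i\le r).\]
Let $J$ be the set of pairs $j=(\tau,S)$ with $\tau\in\mathfrak S_r$ and $S\subseteq\{1,\ldots,r\}$. Put $g_{j,i}=g_{\tau(i)}$ for $i\in S$ and $g_{j,i}=1$ for $i\notin S$. For a function $\Psi$ of $r$ matrices define
\[D\Psi\coloneqq\sum_{j=(\tau,S)\in J}\sgn(\tau)(-1)^{r-\lvert S\rvert}\,\Psi(g_{j,1},\ldots,g_{j,r}).\]

\begin{lemma}\label{L:difference}
The following congruences hold modulo $\epsilon^{r+1}\zl$.
\begin{enumerate}
\item $Df\equiv\kappa\,\epsilon^r$.
\item Let $\Theta$ be a polynomial over $\zl$ in $r$ matrices of size $n$, invariant under simultaneous conjugation, and let $\Psi(h_1,\ldots,h_r)=\Theta(h_1^+,\ldots,h_r^+)$. Then $D\Psi\equiv0$.
\end{enumerate}
\end{lemma}
\begin{proof}
A pair $(\tau,S)$ contributes to $Df$ only if $S=\{1,\ldots,r\}$ and $\tau(1)=1$. Each of these $(r-1)!$ pairs contributes $((1+\epsilon)^m-1)\,e_{r-1}(g_2-1,\ldots,g_r-1)$. Since $g_i-1\equiv\epsilon B_i$ modulo $\epsilon^2$, this proves (1).

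For (2), view $B_2,\ldots,B_r$ as $n\times n$ matrices in the upper left corner, and put $B_1=\diag(1,\ldots,1,-m)$. Then $g_i^+\equiv1+\epsilon B_i$ modulo $\epsilon^2$ for all $i$. Decompose $\Theta(1+A_1,\ldots,1+A_r)$ into multihomogeneous components, and let $\Theta_1$ be the multilinear one. The sum over $S$ removes every component which does not involve all the $A_i$. The remaining components other than $\Theta_1$ have degree greater than $r$. Hence
\[D\Psi\equiv\epsilon^r\,\omega(B_1,\ldots,B_r),\qquad\omega(A_1,\ldots,A_r)\coloneqq\sum_\tau\sgn(\tau)\,\Theta_1(A_{\tau(1)},\ldots,A_{\tau(r)}).\]
By the first fundamental theorem \cite{Pro76}, the multilinear invariant $\Theta_1$ is a $\ql$-linear combination of products of traces of monomials. So $\omega$ is a linear combination of exterior products of the forms $e_k$. When we evaluate such a product at $(B_1,\ldots,B_r)$, every term contains a factor $e_k(B_1,B_{i_2},\ldots,B_{i_k})$ with $i_2,\ldots,i_k\ge2$.

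For $k=1$ this factor is $\tr B_1=0$, and for even $k$ it vanishes by \eqref{E:cyclic}. For odd $k\ge3$ we use $B_1B_i=B_i$ for $i\geq 2$. By \eqref{E:cyclic} the factor equals $k\,e_{k-1}(B_{i_2},\ldots,B_{i_k})$, which is zero as $k-1$ is even. Thus $\omega(B_1,\ldots,B_r)=0$.
\end{proof}

\section{Local systems}

We call a morphism of varieties \emph{full} if it is surjective on geometric fundamental groups. The following lemma is well known. Its second part is the construction of Godeaux and Serre \cite{Ser58}.

\begin{lemma}\label{L:bertini}
\leavevmode
\begin{enumerate}
\item Every variety of positive dimension receives a full morphism from a curve.
\item For every finite group $\Sigma$ there are a curve $X_0$ and a homomorphism $\pi_1(X_0)\to\Sigma$ which is surjective on $\pi_1(\oX_0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Theorems 1.1, 1.2]{Poo04}, a smooth quasi-projective scheme over $\Fq$ has smooth hypersurface sections, and the hypersurface can be required to avoid finitely many closed points. For a variety of dimension at least $2$, the preimage of such a section in any connected finite \'etale cover over $\overline{\mathbb F}_q$ is an ample divisor, hence connected. This gives (1) by induction.

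For (2), let $\Sigma$ act on the projective space $\mathbb P^h$ of two copies of its regular representation. The action is free outside a closed subset of codimension at least $2$. Let $Z$ be the image of this subset in $\mathbb P^h/\Sigma$. Cut $\mathbb P^h/\Sigma$ by $h-1$ hypersurfaces, each of which preserves smoothness away from $Z$ and lowers the dimension of what remains of $Z$. The result $X_0$ is smooth of dimension $1$ and misses $Z$. Its preimage in $\mathbb P^h$ is a $\Sigma$-torsor over $X_0$. This preimage is a complete intersection, hence geometrically connected.
\end{proof}

We use the following two results on deformations. Recall that $m\geq2$, $\ell\ge5$ and $\ell\nmid pm$. Put $k=\mathbb F_{\ell^2}$ and let $\cO_0$ be its ring of Witt vectors.

\begin{theorem}[\cite{dJ01,BK06}]\label{T:flat}
Let $X_0$ be a curve and let $\bar\alpha\colon\pi_1(X_0)\to\SL_m(k)$ be surjective on $\pi_1(\oX_0)$. Then the universal ring for deformations of $\bar\alpha$ with determinant $1$ is finite and flat over $\cO_0$.
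\end{theorem}

De Jong deduced this from his finiteness conjecture \cite[Theorem 3.5]{dJ01}, which he proved for $m=2$. For representations with full image and arbitrary $m$ it is due to B\"ockle and Khare \cite{BK06}. See also \cite{Gai07}.

\begin{theorem}[{\cite[Main Theorem]{Man15}}]\label{T:image}
Let $\cO$ be the ring of integers of a finite extension of $\cO_0[\frac1\ell]$. A closed subgroup of $\GL_m(\cO)$ whose residual image contains $\SL_m(k)$ contains a conjugate of $\SL_m(\cO_0)$.
\end{theorem}

By a \emph{polynomial function of $\rho$} we mean a polynomial over $\zl$ in the entries of finitely many matrices $\rho(\gamma)$, $\gamma\in\pi_1(X)$. It can be evaluated at a homomorphism from $\pi_1(X)$ to $\GL_m$ of any $\zl$-algebra. Examples are $f_\gamma(\rho)$ and $T(\rho^+)$ for $T\in\cH_n$.

\begin{prop}\label{P:realize}
Let $I$ be a non-empty finite set, let $\nu\ge1$, and let $\Delta\subseteq\GL_m(\ZZ/\ell^\nu)^I$ be a subgroup which is trivial modulo $\ell$. There are a variety $Y$ and a homomorphism $(\bar\rho_x)_{x\in I}\colon\pi_1(Y)\to\Delta$, surjective on $\pi_1(\overline Y)$, with the following property.

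Let $X\to Y$ be a full morphism from a curve, and let $\Psi$ be a polynomial function such that $\Psi(\rho)\in\fc(\rho)$ for all admissible representations $\rho$ of $\pi_1(X)$. Then $\Psi(\bar\rho_x)=0$ in $\zl/\ell^\nu$ for all $x\in I$.
\end{prop}
\begin{proof}
Let $C$ be the group of units of $\ZZ/\ell^\nu$ which are $1$ modulo $\ell$. The $m$-th power map is bijective on $C$. Therefore multiplication identifies $\Sigma=\SL_m(\cO_0/\ell^\nu)\times C$ with a subgroup of $\GL_m(\cO_0/\ell^\nu)$, and $\Delta\subseteq\Sigma^I$. Choose $(\alpha,\beta)\colon\pi_1(X_0)\to\Sigma$ as in Lemma~\ref{L:bertini}.

Let $R_0$ be the ring of Theorem~\ref{T:flat} for $\alpha$ modulo $\ell$. We choose the universal deformation $\alpha^u$ so that it specializes to $\alpha$ along the surjection $R_0\to\cO_0/\ell^\nu$. Let $\alpha'$ be a specialization of $\alpha^u$ to $\zl$. By Theorem~\ref{T:image}, it is irreducible on every open subgroup of $\pi_1(\oX_0)$. In particular it is pure of weight $0$. Thus $H^0(\oX_0,\mathrm{ad}^0\alpha')=0$, and $H^1(\oX_0,\mathrm{ad}^0\alpha')$ is pure of weight $1$ by \cite{Del80}. It follows that $H^1(\pi_1(X_0),\mathrm{ad}^0\alpha')=0$. This group is the tangent space of $R_0[\frac1\ell]$ at $\alpha'$, so $R_0[\frac1\ell]$ is reduced.

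Put $R=R_0[C]\otimes_{\cO_0}\zl$ and $\rho^u=\alpha^u\otimes\beta$, where $\beta$ now takes values in the group ring. The tautological character of $C$ gives a map $R\to\zl/\ell^\nu$, along which $\rho^u$ specializes to $\alpha\beta$. The algebra $R$ is finite, free and reduced. Hence there is $d\ge0$ such that
\begin{equation}\label{E:conductor}
\ell^d\prod_\xi\zl\subseteq R\subseteq\prod_\xi\zl,
\end{equation}
where $\xi$ runs through the finitely many $\zl$-algebra maps $R\to\zl$. The corresponding specializations of $\rho^u$ are all defined over one ring of integers $\cO$, with uniformizer $\varpi$. Choose $s$ such that $\ell^{d+\nu}$ divides $\varpi^{m(s-3)}$.

The geometric fundamental group of $X_0^I$ surjects onto $\Sigma^I$. So the finite \'etale cover $Y_1\to X_0^I$ defined by $\Delta\subseteq\Sigma^I$ is geometrically connected, and both of its fundamental groups map onto $\Delta$. Let $Y_2$ be a curve as in Lemma~\ref{L:bertini}(2) for the group $(\ZZ/\ell)^s$, and set $Y=Y_1\times Y_2$.

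Now let $X\to Y$ and $\Psi$ be as in the statement. Let $\rho_x$ be the pullback of $\rho^u$ to $X$ along the $x$-th projection to $X_0$. It specializes to $\bar\rho_x$. The image of $\pi_1(\oX)$ in $\pi_1(\oX_0)$ is open, so each $\xi\circ\rho_x$ is admissible. Each is also trivial modulo $\varpi$, because $R_0[C]$ is local and $\Delta$ is trivial modulo $\ell$. By Lemma~\ref{L:divisible},
\[\xi(\Psi(\rho_x))=\Psi(\xi\circ\rho_x)\in\ell^{d+\nu}\zl\quad\text{for all }\xi.\]
By \eqref{E:conductor} we get $\Psi(\rho_x)\in\ell^\nu R$, and hence $\Psi(\bar\rho_x)=0$.
\end{proof}

\section{Non-liftable cusp forms}\label{S:main}

We can now prove the following more precise form of Theorem~\ref{T:main}.

\begin{theorem}\label{T:precise}
Let $n\ge3$, let $\ell$ be banal for $(n,q)$, and let $b,t\ge1$. There is a variety $Y$ over $\Fq$ such that $Q_n(X)$ contains $(\ZZ/\ell^b)^t$ for every curve $X$ which admits a full morphism to $Y$.
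\end{theorem}
\begin{proof}
We apply Lemma~\ref{L:difference} with $\epsilon=\ell^N$, where $N=b+v_\ell(\kappa)$. Put $\ell^\nu=\epsilon^{r+1}$ and $I=\{1,\ldots,t\}\times J$. For $1\le a\le t$ and $1\le i\le r$, let $\delta_{a,i}\in\GL_m(\ZZ/\ell^\nu)^I$ have the component $g_{j,i}$ at $(a,j)$ and the component $1$ at $(a',j)$ for $a'\ne a$. Let $\Delta$ be the group generated by these elements, and let $Y$ be as in Proposition~\ref{P:realize}.

Let $X\to Y$ be full. Choose $\gamma_{a,i}\in\pi_1(\oX)$ mapping to $\delta_{a,i}$, and put $\gamma_a=(\gamma_{a,1},\ldots,\gamma_{a,r})$. Lemma~\ref{L:operator} provides operators $T_{\gamma_a}$. We claim that for $\lambda_1,\ldots,\lambda_t\in\zl$,
\begin{equation}\label{E:claim}
\sum_a\lambda_a\,\ob(T_{\gamma_a})=0\quad\Longrightarrow\quad\lambda_a\in\ell^b\zl\text{ for all }a.
\end{equation}
Assume the left-hand side. By Proposition~\ref{P:obstruction} there is $T_0\in\cH_n$ such that $\sum_a\lambda_af_{\gamma_a}(\rho)-T_0(\rho^+)\in\fc(\rho)$ for all admissible $\rho$. By Proposition~\ref{P:realize} this polynomial function vanishes at every $\bar\rho_x$. Fix $a$ and take $x=(a,j)$. Since $f(1,\ldots,1)=0$, we obtain
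\[\lambda_af(g_{j,1},\ldots,g_{j,r})\equiv T_0(\bar\rho_{(a,j)}^{\,+})\pmod{\epsilon^{r+1}}\qquad(j\in J).\]
On representations of determinant $1$, the operator $T_0$ is a polynomial over $\zl$ in the coefficients of the characteristic polynomials of finitely many Frobenius elements. The image of each of these elements in the finite group $\Delta$ is a product of generators $\delta_{a',i}$. Hence the right-hand side is congruent to $\Theta(g_{j,1}^+,\ldots,g_{j,r}^+)$, where $\Theta$ is an invariant polynomial over $\zl$ which does not depend on $j$. We now apply $D$. Lemma~\ref{L:difference} gives $\lambda_a\kappa\,\epsilon^r\in\epsilon^{r+1}\zl$, which proves \eqref{E:claim}.

Suppose that fewer than $t$ of the exponents $b_i$ in \eqref{E:Ob} are at least $b$. Then $\ell^{b-1}\Ob(X)$ is a quotient of $\zl^{\,t-1}$. Any $t$ elements of $\zl^{\,t-1}$ satisfy a linear relation in which some coefficient is a unit, since $\zl$ is a valuation ring. The same then holds for the elements $\ell^{b-1}\ob(T_{\gamma_a})$, and this contradicts \eqref{E:claim}.
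\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Every prime $\ell$ dividing $\lvert\Gamma\rvert$ is banal. For each of them, choose $b,t$ such that the $\ell$-part of $\Gamma$ embeds in $(\ZZ/\ell^b)^t$, and let $Y_\ell$ be the variety of Theorem~\ref{T:precise}. By Lemma~\ref{L:bertini} some curve $X$ has a full morphism to $\prod_\ell Y_\ell$, and hence to each factor. Then $\Gamma$ embeds in $Q_n(X)$. The remaining assertions follow from \eqref{E:jump}.
\end{proof}

\begin{corollary}\label{C:hecke}
For $X$ as in Theorem~\ref{T:precise}, some $T\in\cH_n$ annihilates $\cS_n(X,\ql)$ but not $\cS_n(X,\fl)$.
\end{corollary}
\begin{proof}
Let $y$ generate a non-trivial cyclic direct summand of $Q_n(X)$ of $\ell$-power order. Then $y$ vanishes on $\cS_n(X,\ql)$ but not on $\cS_n(X,\fl)$. By Lemma~\ref{L:fourier} it is represented by $\wh\circ T$ for some $T\in\cH_n$, and this $T$ is non-zero on $\cS_n(X,\fl)$. For $\varphi\in\cS_n(X,\ql)$ we have $\wh(T'T\varphi)=y(T'\varphi)=0$ for all $T'\in\cH_n$. So $T\varphi=0$, again by Lemma~\ref{L:fourier}.
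\end{proof}

\begin{rem}
By averaging, a cusp form which does not lift at full level does not lift at any level whose index in $G(\bO)$ is prime to $\ell$. We make no claim about other levels. Our results concern the forms themselves, and do not decide whether their systems of Hecke eigenvalues lift.
\end{rem}

\section{\texorpdfstring{The case of $\PGL_2$}{The case of PGL(2)}}

In this section we prove Theorem~\ref{T:two}, by showing that every relation between constant terms modulo $\ell$ comes from the functional equation. Let $n=2$, so that $2$, $q$ and $q\pm1$ are prime to $\ell$. Let $\cO$ be the ring of integers of a finite extension of $\mathbb Q_\ell$ containing $q^{1/2}$ and the $p$-th roots of unity, with uniformizer $\varpi$. We write $\cM_\cO=\cM\otimes\cO$ and $\cE_\cO=\cE\otimes\cO$, and we denote the genus by $g_X$.

Let $A=F^\times\backslash\bA^\times/\bO^\times$ be the divisor class group, written additively, with $\lvert x\rvert=q^{-\deg x}$. For $x\in A$ define $c_x\in\cE_\cO$ by
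\[c_x(\varphi)=\lvert x\rvert^{-1/2}\varphi_B(\diag(x,1)),\]
where $B$ is the Borel subgroup. This gives a surjection $c\colon\cO[A]\to\cE_\cO$. Let $u\mapsto u^\vee$ be the involution $[x]\mapsto[-x]$ of $\cO[A]$. We call $u$ \emph{odd} if $u^\vee=-u$. Let $\cO((A))$ be the ring of formal sums $\sum u(x)[x]$ whose support has degree bounded from below.

For a character $\chi$ of $A$, let $E(\chi)$ be the spherical Eisenstein series with parameter $\chi\oplus\chi^{-1}$. In its region of convergence, unfolding gives
\begin{equation}\label{E:unfold}
\langle\varphi,E(\chi)\rangle=\frac{q^{g_X-1}}{q-1}\sum_{x\in A}\chi(x)c_x(\varphi)
\end{equation}
for $\varphi$ of finite support. Moreover $\wh(E(\chi))=\chi(\theta)^{-1}$, where
\[\theta=\eta\sum_{D\ge0}q^{-\deg D}[2D]\in\cO((A))^\times.\]
Here $D$ runs through the effective divisors, so that the sum represents $L(1,\chi^2)$, and $\eta$ is the product of a unit of $\cO$ and an element of $A$. We extend $\chi(\theta)$ to a rational function of $\chi$. Applying $\wh$ to the functional equation of $E(\chi)$ identifies the scalar in its constant term, and we get
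\begin{equation}\label{E:constant}
c_x(E(\chi))=\chi(x)+\frac{\chi^{-1}(\theta)}{\chi(\theta)}\,\chi^{-1}(x).
\end{equation}

\begin{lemma}\label{L:relation}
Let $g\in\cO[A]$ be odd, and assume that $\theta g\in\cO[A]$. Then $c((\theta g)^\vee)=0$.
\end{lemma}
\begin{proof}
Write $c((\theta g)^\vee)=\langle h,-\rangle$. By \eqref{E:constant},
\[\langle h,E(\chi)\rangle=\chi^{-1}(\theta)\bigl(\chi^{-1}(g)+\chi(g)\bigr)=0.\]
By \eqref{E:unfold}, $h$ is a cusp form. But $\langle h,-\rangle$ lies in $\cE_\cO$, so it vanishes on all cusp forms, in particular on the complex conjugate of $h$. Hence $h=0$.
\end{proof}

\begin{lemma}\label{L:odd}
Let $u\in\cO[A]$ with $c(u)\in\varpi\cM_\cO$. Then $\theta^{-1}u^\vee$ is congruent modulo $\varpi$ to an odd element of $\cO[A]$.
\end{lemma}
\begin{proof}
Put $t_x=[x]+[-x]$. Every class of large degree contains a place, and $t_x=t_{x+y}t_y-t_{x+2y}$. Hence for each $x\in A$ there is a Hecke operator $T$ over $\cO$ which acts on every $E(\chi)$ by $\chi(t_x)$. Take $\varphi=T^*\Phi$ in \eqref{E:unfold}. The left-hand side is $\chi(t_x\theta^{-1})$. So, up to a fixed unit, $c_y(T^*\Phi)$ is the coefficient of $[y]$ in $t_x\theta^{-1}$.

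Put $g=\theta^{-1}u^\vee$. Up to the same unit, $c(u)(T^*\Phi)$ is the coefficient of $[0]$ in $t_xg$, which is $g(x)+g(-x)$. By assumption it is divisible by $\varpi$. As the support of $g$ has degree bounded from below, $g$ has finite support modulo $\varpi$, and it is odd modulo $\varpi$. It has an odd lift because $\ell\ne2$.
\end{proof}

\begin{lemma}\label{L:liftodd}
Let $g\in\cO[A]$ be odd, and assume that $\theta g$ has finite support modulo $\varpi$. Then $g$ is congruent modulo $\varpi$ to an odd element $g'\in\cO[A]$ with $\theta g'\in\cO[A]$.
\end{lemma}
\begin{proof}
For a coset $C\in A/2A$ put $\lambda_C(g)=\sum_{x\in C}g(x)q^{\deg x/2}$. By Riemann--Roch, a class $y$ of large degree contains $(q^{\deg y+1-g_X}-1)/(q-1)$ effective divisors. So for $z\in C$ of large degree, the coefficient of $[z]$ in $\eta^{-1}\theta g$ is
\[\frac{\lvert A[2]\rvert}{q-1}\sum_{x\in C}g(x)\bigl(q^{1-g_X}-q^{(\deg x-\deg z)/2}\bigr).\]
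Since $C=-C$ and $g$ is odd, we have $\sum_{x\in C}g(x)=0$. The coefficient is therefore a unit multiple of $\lambda_C(g)$. Thus $\theta g$ has finite support if and only if all $\lambda_C(g)$ vanish, and the same holds modulo $\varpi$.

The degree map $A\to\ZZ$ is surjective, so each $C$ contains an element $x_C$ of degree $d\in\{1,2\}$. The element $g_C=[x_C]-[-x_C]$ is odd and supported in $C$, and $\lambda_C(g_C)=q^{-d/2}(q^d-1)$ is a unit. We can take
\[g'=g-\sum_C\lambda_C(g)\,\lambda_C(g_C)^{-1}g_C.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:two}]
Let $u\in\cO[A]$ with $c(u)\in\varpi\cM_\cO$. By Lemmas~\ref{L:odd} and \ref{L:liftodd} we have $u\equiv(\theta g')^\vee$ modulo $\varpi$, where $g'$ is odd and $\theta g'\in\cO[A]$. By Lemma~\ref{L:relation}, $c(u)\in\varpi\cE_\cO$. Hence $\cE_\cO\cap\varpi\cM_\cO=\varpi\cE_\cO$, which means that $Q_2(X)$ has no $\ell$-torsion.
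\end{proof}

\end{document}
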